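\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ba}{{\bf a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W^T}
\newcommand{\SBV}{\mathcal S_{BV}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of well-posedness and weak stability for transport
equations with one-sided Lipschitz coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
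\maketitle

\begin{abstract}
Bouchut, James and Mancini proved existence, uniqueness and weak
stability of reversible and duality solutions for transport equations
with a bounded, one-sided Lipschitz coefficient in any dimension. A short
self-contained proof is given, with the same definitions and hypotheses.
The two solutions are written as a pull-back and a push-forward by the
flow. Their construction, their regularity and their stability are then
read off from one elementary inequality, which compares the push-forwards
of a $BV$ function by two Lipschitz maps. No estimate on the derivatives
of the rough coefficient and no compactness argument for the solutions
is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This note deals with the forward transport problem
\begin{equation}\label{transport}
 \partial_tu+\ba\cdot\nabla u=0\quad\mbox{in }(0,T)\times\R^N,
 \qquad u(0,\cdot)=u^0,
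\end{equation}
and with its adjoint, the backward conservative problem
\begin{equation}\label{back}
 \partial_t\pi+\diver(\ba\pi)=0\quad\mbox{in }(0,T)\times\R^N,
 \qquad \pi(T,\cdot)=\pi^T.
\end{equation}
Throughout, $\ba\in L^\infty((0,T)\times\R^N;\R^N)$ satisfies the
one-sided Lipschitz condition (OSLC): for some nonnegative
$\alpha\in L^1(0,T)$,
\begin{equation}\label{OSLC}
 \langle\ba(t,x)-\ba(t,y),x-y\rangle\le\alpha(t)|x-y|^2
 \qquad\mbox{for a.e. }(t,x,y).
\end{equation}

The divergence of such a field can be a singular measure, which puts it
outside the theories of DiPerna and Lions \cite{DPL} and Ambrosio
\cite{A}. There is still a unique forward flow in the sense of Filippov
\cite{Fi}, used by Poupaud and Rascle \cite{PR} to transport measures.
But trajectories can merge, and weak solutions to \eqref{back} are not
unique. In dimension one, Bouchut and James \cite{BJ} selected a class of
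{\sl reversible solutions} to the backward problem, and used them as test
functions to define {\sl duality solutions} to the forward one.

The theorem we reprove is the extension to any dimension by Bouchut,
James and Mancini \cite{BJM}. It says that generalized flows, called
{\sl transport flows}, exist and all have the same jacobian; that
\eqref{back} has a unique reversible solution for
$\pi^T\in L^\infty_{loc}$; that \eqref{transport} has a unique duality
solution for $u^0\in BV_{loc}$; and that $\pi$, $\ba\pi$ and $u$ are
stable under weak convergence of the coefficient. These are
Propositions 3.6 and 3.7 and Theorems 3.9, 4.3, 5.1 and 5.2 in the arXiv
version of \cite{BJM}.

The original proof combines several tools. Matrix inequalities and
measure bounds are established for $\nabla\ba+\nabla\ba^t$. A $BV$ bound
is derived from a differential inequality for $|\nabla u|$, and solutions
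are obtained by compactness. The weak continuity of
$(\varphi,F)\mapsto\varphi(F)\det DF$, for merely bounded $\varphi$, is
proved by an induction on minors and by solving $\diver g=\varphi$ with a
corrected Newtonian kernel, starting from two results of Bouchut
\cite{B}. Later, Cardaliaguet and Souganidis \cite{CS} proved uniqueness
of nonnegative solutions through the superposition principle. Lions and
Seeger \cite{LS} developed an $L^p$ theory, which involves an almost
everywhere inverse of the flow and regularization by sup- and
inf-convolution. Both works build on \cite{BJM}; in particular \cite{LS}
takes the convergence of the jacobians from there.

Our starting point is a formula for $u$. If the flow $F$ from time $0$ to
time $t$ is a diffeomorphism, then $u(t)=u^0\circ F^{-1}$ is also the
density of the image under $F$ of the measure $u^0\det DF\,dx$. This
image, denoted by $F_*u^0$, makes sense for every Lipschitz map,
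invertible or not. If $F$ and $G$ are both $L$-Lipschitz, then
\begin{equation}\label{key}
 \|F_*v-G_*v\|_{1}\le L^{N-1}\int_{\R^N}|F-G|\,|\nabla v|.
\end{equation}
This inequality replaces all the tools listed above. Taking for $G$ a
translate $F+h$ shows that $u(t)$ is a function, and that it has bounded
variation. Taking the flow at a nearby time gives time continuity. Taking
the flow of another coefficient gives stability. The corresponding facts
for $\pi$ follow by transposition.

Inequality \eqref{key} is not new: it is the top-dimensional case of the
homotopy estimate for normal currents, see Federer
\cite[4.1.9, 4.1.14]{Fe}, and Brezis and Nguyen \cite{BN} for related
estimates on jacobians. We prove it by one integration by parts.
Push-forwards of currents were used by Bonicatto, Del Nin and Rindler
\cite{BDR} to solve transport equations with Lipschitz coefficient. Our
contribution is to notice that \eqref{key} requires nothing of the
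inverse maps, so that it fits \eqref{OSLC} exactly and yields the whole
theorem. The ideas kept from \cite{BJM} are indicated where they occur.
Besides basic measure theory and the Cauchy--Lipschitz theorem, the proof
uses only two textbook facts \cite{EG}: Lipschitz maps are differentiable
a.e., and the derivatives of two of them agree a.e.\ on the set where the
maps agree.

Section \ref{sec:push} proves \eqref{key}, and Section \ref{sec:flow}
constructs the flow. The backward and forward problems are solved in
Sections \ref{sec:back} and \ref{sec:forward}, and Section \ref{sec:stab}
treats stability. A classical identity on jacobians is checked in the
Appendix.

\section{Properties of push-forwards by Lipschitz maps}\label{sec:push}

We write $\|\cdot\|_1$ both for the $L^1$ norm and for the total
variation norm of a measure. The subscript $c$ means compact support, and
$\rho_\eps=\eps^{-N}\rho(\cdot/\eps)$ is a smooth nonnegative mollifier,
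with $\rho$ supported in the unit ball. The adjugate of a matrix $A$
satisfies $(\adj A)A=(\det A)\,{\rm Id}$. In operator norm
$|\adj A|\le|A|^{N-1}$, since its singular values are products of $N-1$
singular values of $A$.

Let $F:\R^N\to\R^N$ be $L$-Lipschitz, and $J(F)=\det DF$. The
{\sl pull-back} of a locally bounded Borel function $\varphi$ is
\[
 F^*\varphi=\varphi(F)\,J(F).
\]
The {\sl push-forward} $F_*v$ of $v\in L^1_c$ is the image under $F$ of
the signed measure $vJ(F)\,dx$. It is supported in $F(\supp v)$, and
\begin{equation}\label{adjoint}
 \int\varphi\,F_*v=\int v\,F^*\varphi\,dx,
 \qquad \|F_*v\|_1\le L^N\|v\|_1.
\end{equation}

We need one identity, proved in the Appendix. If $H(t,x)\in\R^N$ is
locally Lipschitz, $DH$ is its derivative in $x$, and $\varphi$ is
smooth, then in the sense of distributions
\begin{equation}\label{identity}
 \partial_t\bigl(\varphi(H)J(H)\bigr)
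 =\diver\bigl(\varphi(H)\,(\adj DH)\,\partial_tH\bigr).
\end{equation}

\begin{proposition}[Homotopy estimate]\label{prop:key}
Inequality \eqref{key} holds for all $L$-Lipschitz maps
$F,G:\R^N\to\R^N$ and all $v\in BV_c(\R^N)$.
\end{proposition}

\begin{proof}
Let first $v,\varphi\in C_c^\infty$, with $|\varphi|\le1$. Apply
\eqref{identity} to $H=(1-t)F+tG$, $0<t<1$, and integrate against $v$:
\[
 \frac d{dt}\int v\,\varphi(H)J(H)\,dx
 =-\int\varphi(H)\,\nabla v\cdot(\adj DH)(G-F)\,dx.
\]
Since $|DH|\le L$, the right-hand side is at most
$L^{N-1}\int|F-G||\nabla v|$ in absolute value. The integral on the left
is continuous on $[0,1]$. Integrating in $t$ and taking the supremum over
$\varphi$ gives \eqref{key}. For $v\in BV_c$, apply this to
$\rho_\eps*v$ and let $\eps\to0$. On the left use \eqref{adjoint}, and on
the right use $|\nabla(\rho_\eps*v)|\le\rho_\eps*|\nabla v|$ and the
continuity of $|F-G|$.
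\end{proof}

\begin{corollary}[Regularity]\label{cor:reg}
The operator $F_*$ maps $L^1_c$ into $L^1_c$, and $BV_c$ into $BV_c$ with
$\|\partial_iF_*v\|_1\le L^{N-1}\|\nabla v\|_1$. The operator $F^*$ is
well defined on $L^\infty_{loc}$.
\end{corollary}

\begin{proof}
Let $v\in BV_c$. The translate of $F_*v$ by $h\in\R^N$ is $(F+h)_*v$, and
\eqref{key} gives
\begin{equation}\label{transl}
 \|(F+h)_*v-F_*v\|_1\le L^{N-1}|h|\,\|\nabla v\|_1.
\end{equation}
Hence the measure $F_*v$ is the limit in norm of its mollifications, so
it belongs to $L^1$. By density and \eqref{adjoint}, this extends to
$v\in L^1_c$. Dividing \eqref{transl} by $|h|$ gives the bound on
$\partial_iF_*v$. Finally, if $\varphi=0$ a.e., then
$\int vF^*\varphi=\int\varphi F_*v=0$ for all $v\in L^1_c$, so that
$F^*\varphi=0$ a.e.
\end{proof}

Below, $\varphi_n\wto\varphi$ means that $\varphi_n$ is bounded in
$L^\infty_{loc}$ and converges to $\varphi$ against every integrable
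function with bounded support.

\begin{corollary}[Continuity]\label{cor:cont}
Let $F_n$ be $L$-Lipschitz maps converging locally uniformly to $F$.

\noindent(i) If $v_n\to v$ in $L^1$, with supports in a fixed ball, then
$(F_n)_*v_n\to F_*v$ in $L^1$, with supports in a fixed ball.

\noindent(ii) If $\varphi_n\wto\varphi$, then
$F_n^*\varphi_n\wto F^*\varphi$.
\end{corollary}

\begin{proof}
For any $w\in C_c^\infty$, \eqref{adjoint} and \eqref{key} give
\[
 \|(F_n)_*v_n-F_*v\|_1\le L^N\bigl(\|v_n-w\|_1+\|v-w\|_1\bigr)
 +L^{N-1}\int|F_n-F||\nabla w|.
\]
Letting $n\to\infty$, then $w\to v$, proves (i). For $v\in L^1_c$, we can
then pass to the limit in
$\int vF_n^*\varphi_n=\int\varphi_n\,(F_n)_*v$, where one factor
converges weakly and the other strongly. This proves (ii).
\end{proof}

\begin{remark}\label{rem:loc}
If $|F(x)-x|\le r$ for all $x$, the restriction of $F_*v$ to a ball $B_R$
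depends only on that of $v$ to $B_{R+r}$. Thus $F_*$ extends to
$L^1_{loc}$, and the identity in \eqref{adjoint} holds for
$v\in L^1_{loc}$, $\varphi\in L^\infty_c$. Multiplying $v$ by a smooth
cutoff shows that $F_*$ preserves $BV_{loc}$, with bounds depending on
$F$ only through $L$ and $r$. In the same way, Corollary
\ref{cor:cont}(i) holds in $L^1_{loc}$ when $r$ is independent of $n$.
\end{remark}

\section{Flow of a coefficient satisfying the OSLC condition}
\label{sec:flow}

Let $\A(M,L)$ be the set of coefficients with $\|\ba\|_\infty\le M$ that
satisfy \eqref{OSLC} with $\exp\int_0^T\alpha\le L$. As noted in
\cite{BJM}, it is closed under weak-$*$ limits of sequences. Indeed,
along a subsequence $\alpha_n\,dt$ tends to a measure $\mu$ of mass at
most $\log L$. The limit coefficient satisfies \eqref{OSLC} in the sense
of measures with $\mu$ in place of $\alpha\,dt$, and one takes absolutely
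continuous parts.

The flow below is that of Filippov, whose existence and stability are
well known \cite{Fi,PR,LS}. We construct it directly by a Cauchy
estimate, of the kind that is standard for monotone operators.

\begin{proposition}\label{prop:flow}
To each $\ba\in\A(M,L)$ one can associate maps $X_{s,t}:\R^N\to\R^N$,
$0\le t\le s\le T$, with the following properties.

\noindent(i) $X_{t,t}(x)=x$, and $X_{s,t}(x)$ is Lipschitz in $s$, $t$
and $x$, with constants $M$, $LM$ and $L$ respectively. In particular
$|X_{s,t}(x)-x|\le MT$.

\noindent(ii) $J(X_{s,t})\ge0$, and for each $s$,
$\partial_tX_{s,t}+DX_{s,t}\,\ba=0$ a.e.\ in $(0,s)\times\R^N$.

\noindent(iii) $(X_{s,t})_*(X_{t,r})_*=(X_{s,r})_*$ for $r\le t\le s$.

\noindent(iv) If $\ba_n\in\A(M,L)$ and $\ba_n\wto\ba$, the associated
maps satisfy $X^n_{s,t}(x)\to X_{s,t}(x)$ locally uniformly in $(s,t,x)$.
\end{proposition}

\begin{proof}
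Let $\ba^\eps=\rho_\eps*_x\ba$, and let $X^\eps_{s,t}(x)$ be the value at
time $s$ of the trajectory of $\ba^\eps$ starting from $x$ at time $t$.
For a.e.\ $s$, \eqref{OSLC} holds at all pairs of Lebesgue points of
$\ba(s,\cdot)$. Write it at $x-\eps z$ and $y-\delta z$, and integrate
against $\rho(z)\,dz$. With $\eta=|\eps-\delta|$, this gives
\[
 \langle\ba^\eps(s,x)-\ba^\delta(s,y),x-y\rangle
 \le\alpha(s)\bigl(|x-y|+\eta\bigr)^2+2M\eta.
\]
For $\delta=\eps$, Gronwall's lemma shows that $X^\eps_{s,t}$ is
$L$-Lipschitz. The rest of (i) follows for $X^\eps$ from
$|\ba^\eps|\le M$ and $X^\eps_{s,t}\circ X^\eps_{t,r}=X^\eps_{s,r}$. For
general $\delta$, the function
$w(s)=|X^\eps_{s,t}(x)-X^\delta_{s,t}(x)|^2+\eta^2$ satisfies
$w'\le4\alpha w+4M\eta$ and $w(t)=\eta^2$. So $X^\eps$ has a uniform
limit $X$, which satisfies (i), and
\begin{equation}\label{rate}
 \|X^\eps-X\|_\infty\le L^2(\eps^2+4MT\eps)^{1/2}.
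\end{equation}

For $X^\eps$ and $\ba^\eps$, (ii) is classical and (iii) is the chain
rule. The sign of the jacobian and (iii) pass to the limit by Corollary
\ref{cor:cont}. So does the equation in (ii), because
$DX^\eps\wto DX$ and $\ba^\eps\to\ba$ in $L^1_{loc}$.

Since (i) and \eqref{rate} are uniform on $\A(M,L)$, it suffices for (iv)
to prove pointwise convergence at fixed $\eps$. Let $\gamma_n$ and
$\gamma$ be the trajectories of $\ba_n^\eps$ and $\ba^\eps$ starting from
$x$ at time $t$. The fields $\ba_n^\eps$ have a common Lipschitz constant
$C_\eps$ in space, so that
\begin{multline*}
 |\gamma_n(s)-\gamma(s)|\le C_\eps\int_t^s|\gamma_n-\gamma|\,d\sigma\\
 +\Bigl|\int_t^s\!\!\int(\ba_n-\ba)(\sigma,y)\,
 \rho_\eps(\gamma(\sigma)-y)\,dy\,d\sigma\Bigr|.
\end{multline*}
The last term tends to $0$ for each $s$, hence uniformly, as it is
$2M$-Lipschitz in $s$. Gronwall's lemma gives $\gamma_n\to\gamma$.
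\end{proof}

\section{Conservative problem, reversible solutions}\label{sec:back}

Let $\W$ be the space of functions in
$C([0,T],L^\infty_{loc}(\R^N)w*)$ that solve
$\partial_t\pi+\diver(\ba\pi)=0$ in the sense of distributions. The
definitions in this section and the next are those of \cite{BJM}.

\begin{definition}[Transport flows, reversible solutions]
A transport flow is a Lipschitz map $Z:[0,T]\times\R^N\to\R^N$ such that
\[
 \partial_tZ+DZ\,\ba=0\ \mbox{ and }\ J(Z)\ge0\ \mbox{ a.e.},
 \qquad Z(T,x)=x.
\]
We write $Z_t=Z(t,\cdot)$. A solution $\pi\in\W$ is reversible if there
is a transport flow $Z$ such that $\pi(t)=Z_t^*\pi(T)$ for all
$t\in[0,T]$.
\end{definition}

\begin{theorem}[Backward Cauchy problem]\label{th:back}
Transport flows exist, and they all have the same jacobian. For each
$\pi^T\in L^\infty_{loc}(\R^N)$, problem \eqref{back} has exactly one
reversible solution. It is given by $\pi(t)=Z_t^*\pi^T$ for any transport
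flow $Z$, and in particular
\begin{equation}\label{formulapi}
 \pi(t)=X_{T,t}^*\,\pi^T.
\end{equation}
\end{theorem}

We use the following observation. Let $\pi\in\W$, and let $p$ be locally
Lipschitz on $[0,T]\times\R^N$ with
$\partial_tp+\ba\cdot\nabla p=0$ a.e. If $p$ or $\pi$ has compact
support, then
\begin{equation}\label{pairing}
 t\longmapsto\int p(t,x)\pi(t,x)\,dx\quad\mbox{is constant on }[0,T].
\end{equation}
Indeed, $\pi$ and $\ba\pi$ are locally bounded, so by mollification the
equation for $\pi$ can be tested against $\chi(t)p(t,x)$, with
$\chi\in C_c^\infty(0,T)$. The continuous function in \eqref{pairing}
thus has zero derivative. The idea of applying this to a jacobian and to
the difference of two flows comes from \cite{BJM}.

\begin{proof}[Proof of existence]
By Proposition \ref{prop:flow}, $(t,x)\mapsto X_{T,t}(x)$ is a transport
flow. Let $Z$ be any transport flow, and $\pi(t)=Z_t^*\pi^T$. Then $\pi$
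is locally bounded, $\pi(T)=\pi^T$, and $\pi$ is weak-$*$ continuous in
time by Corollary \ref{cor:cont}(ii). Since
\[
 (\adj DZ)\,\partial_tZ=-(\adj DZ)\,DZ\,\ba=-J(Z)\,\ba,
\]
identity \eqref{identity} with $H=Z$ is precisely the equation for $\pi$
when $\pi^T$ is smooth. For general $\pi^T$, mollify it and pass to the
limit, using Corollary \ref{cor:cont}(ii) at each time and dominated
convergence in $t$. Hence $\pi\in\W$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $Y$ and $Z$ be transport flows, and let $B$ be a ball. We have just
seen that $\pi(t)=Z_t^*{\bf 1}_B$ belongs to $\W$. It is nonnegative, at
every time by continuity, and it has compact support because
$|Z_t(x)-x|\le T\Lip(Z)$. The function $p=|Y-Z|^2$ solves the transport
equation and vanishes at time $T$, so \eqref{pairing} gives
\[
 \int|Y_t-Z_t|^2\,{\bf 1}_B(Z_t)\,J(Z_t)\,dx=0,\qquad 0\le t\le T.
\]
As $B$ is arbitrary, $J(Z_t)=0$ a.e.\ on $\{Y_t\ne Z_t\}$, and by
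symmetry $J(Y_t)=0$ a.e.\ on this set too. On $\{Y_t=Z_t\}$ we have
$DY_t=DZ_t$ a.e. Therefore $Y_t^*\varphi=Z_t^*\varphi$ for every
$\varphi\in L^\infty_{loc}$. The choice $\varphi=1$ gives uniqueness of
the jacobian, and $\varphi=\pi^T$ that of the reversible solution.
\end{proof}

\begin{remark}
Although it is not needed below, the uniqueness of nonnegative solutions
in $\W$, known from \cite{CS,LS}, also follows quickly. Let
$0\le\pi\in\W$ and $F=X_{T,t}$. By \eqref{pairing} with
$p=\psi(X_{T,\cdot})$, $\psi\in C_c^\infty$, the image of $\pi(t)\,dx$
under $F$ is $\pi(T)\,dy$. For $\pi=J(X_{T,\cdot})$, comparison with the
area formula $\int\psi(F)|J(F)|\,dx=\int\psi(y)\,\#F^{-1}(y)\,dy$ shows
that $\#F^{-1}(y)=1$ outside a Borel null set $E$. For $K$ compact we
then have $K\subset F^{-1}(F(K))\subset K\cup F^{-1}(E)$, so that
$\int_K\pi(t)=\int_{F(K)}\pi(T)$ for every nonnegative $\pi\in\W$. Such a
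solution is thus determined by $\pi(T)$, and is reversible.
\end{remark}

\section{Advective problem, duality solutions}\label{sec:forward}

Let $\SBV$ be the space of $u\in C([0,T],L^1_{loc}(\R^N))$ such that
$u(t)$ is bounded in $BV_{loc}(\R^N)$, uniformly in $t$.

\begin{definition}[Duality solutions]
A function $u\in\SBV$ is a duality solution if
$\int u(t,x)\pi(t,x)\,dx$ is independent of $t\in[0,\tau]$ whenever
$0<\tau\le T$ and $\pi$ is a compactly supported reversible solution on
$[0,\tau]\times\R^N$.
\end{definition}

\begin{theorem}[Forward Cauchy problem]\label{th:forward}
For each $u^0\in BV_{loc}(\R^N)$, problem \eqref{transport} has exactly
one duality solution $u\in\SBV$, namely
\begin{equation}\label{formulau}
 u(t)=(X_{t,0})_*u^0.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{th:back} on $[0,\tau]$, the test functions in the
definition are exactly the $\pi(t)=X_{\tau,t}^*\varphi$ with
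$\varphi\in L^\infty_c$. In view of \eqref{adjoint} and Remark
\ref{rem:loc}, a function $u\in\SBV$ is therefore a duality solution if
and only if
\begin{equation}\label{charac}
 u(\tau)=(X_{\tau,t})_*u(t),\qquad 0\le t\le\tau\le T.
\end{equation}
Taking $t=0$ forces \eqref{formulau}. Conversely, the function
\eqref{formulau} satisfies \eqref{charac} by Proposition
\ref{prop:flow}(iii). It is bounded in $BV_{loc}$ by Corollary
\ref{cor:reg}, and continuous in $L^1_{loc}$ by Corollary
\ref{cor:cont}(i), both localized as in Remark \ref{rem:loc}.
\end{proof}

\begin{remark}
The method also gives a rate. For $u^0\in BV_c$, let
$u^\eps(t)=u^0\circ(X^\eps_{t,0})^{-1}$ be the solution with mollified
coefficient. By \eqref{key} and \eqref{rate},
\[
 \|u^\eps(t)-u(t)\|_1\le L^{N+1}(\eps^2+4MT\eps)^{1/2}\,\|\nabla u^0\|_1.
\]
\end{remark}

\section{Stability under weak convergence}\label{sec:stab}

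In this section the coefficients $\ba_n$ are bounded in $L^\infty$,
satisfy \eqref{OSLC} with $\alpha_n$ bounded in $L^1(0,T)$, and converge
to $\ba$ in $L^\infty w*$. They all belong to one class $\A(M,L)$, and so
does $\ba$.

\begin{theorem}[Stability of reversible solutions]\label{th:stabpi}
Let $\pi_n^T\wto\pi^T$ in $L^\infty_{loc}(\R^N)w*$. Let $\pi_n$ and $\pi$
be the reversible solutions associated with $(\ba_n,\pi_n^T)$ and
$(\ba,\pi^T)$. Then $\pi_n\to\pi$ in $C([0,T],L^\infty_{loc}(\R^N)w*)$,
and $\ba_n\pi_n\wto\ba\pi$.
\end{theorem}

\begin{theorem}[Stability of duality solutions]\label{th:stabu}
Let $u_n^0$ be bounded in $BV_{loc}(\R^N)$ and converge to $u^0$ in
$L^1_{loc}$. Let $u_n$ and $u$ be the duality solutions associated with
$(\ba_n,u_n^0)$ and $(\ba,u^0)$. Then $u_n\to u$ in
$C([0,T],L^1_{loc}(\R^N))$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:stabpi} and \ref{th:stabu}]
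Let $t_n\to t$ in $[0,T]$. By Proposition \ref{prop:flow}, the
$L$-Lipschitz maps $X^n_{T,t_n}$ and $X^n_{t_n,0}$ converge locally
uniformly to $X_{T,t}$ and $X_{t,0}$. Corollary \ref{cor:cont} and Remark
\ref{rem:loc}, applied to \eqref{formulapi} and \eqref{formulau}, give
\[
 \pi_n(t_n)\wto\pi(t),\qquad u_n(t_n)\to u(t)\ \mbox{ in }L^1_{loc}.
\]
Since the sequence $t_n$ is arbitrary and the limits are continuous in
time, both convergences are uniform on $[0,T]$.

It remains to treat the flux. As in \cite{BJM}, we write its components
as jacobians. Set $Z_n(t,x)=X^n_{T,t}(x)$, extended as a constant in $t$
on each side of $[0,T]$. Fix $k$, and for $c\in\R$ define
\[
 F_{n,c}(y)=Z_n(t,x),\qquad t=y_k,\quad
 x=(y_1,\dots,y_{k-1},c,y_{k+1},\dots,y_N).
\]
Define $F_c$ from $X$ in the same way. The matrix $DF_{n,c}$ is $DZ_n$
with its $k$-th column replaced by
$\partial_tZ_n=-\sum_j(\ba_n)_j\partial_jZ_n$. Hence, for a.e.\ $(c,y)$
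with $0<y_k<T$,
\[
 \bigl((\ba_n)_k\pi_n\bigr)(t,x)=-(F_{n,c}^*\pi_n^T)(y),
 \qquad (\ba_k\pi)(t,x)=-(F_c^*\pi^T)(y).
\]
For each $c$, the maps $F_{n,c}$ are $L(1+M)$-Lipschitz and converge
locally uniformly to $F_c$. So $F_{n,c}^*\pi_n^T\wto F_c^*\pi^T$ by
Corollary \ref{cor:cont}(ii), with bounds that are locally uniform in
$c$. Fubini's theorem and dominated convergence in $c$ give
$(\ba_n)_k\pi_n\wto\ba_k\pi$.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

We verify the classical identity \eqref{identity}. Suppose first that $H$
is smooth, and consider the $N$-form
$\omega=\varphi(H)\,dH_1\wedge\dots\wedge dH_N$ in the variables $(t,x)$.
It is closed, because $d(\varphi(H))$ is a linear combination of the
$dH_i$. By Cramer's rule, the $k$-th component $w_k$ of
$w=(\adj DH)\,\partial_tH$ is the determinant of $DH$ with its $k$-th
column replaced by $\partial_tH$. Thus, with
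$dx=dx_1\wedge\dots\wedge dx_N$,
\[
 \omega=\varphi(H)\Bigl(J(H)\,dx+\sum_{k=1}^Nw_k\,
 dx_1\wedge\dots\wedge dt\wedge\dots\wedge dx_N\Bigr),
\]
where $dt$ takes the place of $dx_k$ in the $k$-th term. Consequently
\[
 0=d\omega=\Bigl(\partial_t\bigl(\varphi(H)J(H)\bigr)
 -\diver\bigl(\varphi(H)w\bigr)\Bigr)\,dt\wedge dx,
\]
which is \eqref{identity}. If $H$ is only locally Lipschitz, its
mollifications in $(t,x)$ converge locally uniformly, and their first
derivatives converge a.e.\ with local bounds. The identity passes to the
limit in the sense of distributions by dominated convergence.\qed

\end{document}
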